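\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hn}{H^3_{\mathrm{nr}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Unibranch curves and the third unramified cohomology of
Severi--Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Severi--Brauer variety of prime index $l$ over the function
field $K$ of a surface over a finite field $\FF$ of characteristic
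$p\neq l$. By a theorem of Pirutka, due to Parimala and Suresh for conics,
$\Hn(K(X)/\FF,\QQ_{l'}/\ZZ_{l'}(2))$ vanishes for all primes $l'\neq p$.
This note gives a short proof. Saltman's ramification theory is replaced by
an elementary moving lemma for curves on a surface. The motivic spectral
sequences and Artin's models used in the original proof are not needed
either.
\end{abstract}

\section{Introduction}

Let $\FF$ be a finite field of characteristic $p$. All fields below have
characteristic $p$, and $n$ is a positive integer prime to $p$. We put
$\Lambda=\bigoplus_{l'\neq p}\QQ_{l'}/\ZZ_{l'}$ and
$\Lambda(j)=\varinjlim_n\mu_n^{\otimes j}$. For a field $F$, the group
$H^1(F,\Lambda(1))$ is $F^*\otimes\Lambda$, and $H^2(F,\Lambda(1))$ is the
prime-to-$p$ part of $\Br F$. If $f\in F^*$ and $\alpha\in H^2(F,\mu_n)$,
we regard $(f)\cup\alpha$ as an element of $H^3(F,\Lambda(2))$.

Our conventions on ramification are as follows.
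\begin{itemize}
\item[(i)] A discrete valuation $v$ (always of rank one) has residue maps
$\partial_v$. They are normalized by
$\partial_v((f)\cup\gamma)=v(f)\bar\gamma$ whenever $\gamma$ comes from the
valuation ring and has reduction $\bar\gamma$. They commute with extensions
of ramification index one (\cite{GMS}, Part I, \S\S7--8).
\item[(ii)] For a function field $F/k$, the group $\Hn(F/k,\Lambda(2))$
consists of the classes in $H^3(F,\Lambda(2))$ with zero residue at all
discrete valuations of $F$ trivial on $k$. For an integral $k$-variety $V$
we abbreviate $\Hn(k(V)/k,\Lambda(2))$ to $\Hn(V)$.
\end{itemize}

Parimala and Suresh \cite{PS} proved the next statement for conics, and
Pirutka \cite{P1} proved it in general. Our purpose is to simplify its
proof.

\begin{theo}\label{main}
Let $S$ be a smooth, projective, geometrically integral surface over $\FF$
and put $K=\FF(S)$. If $X$ is the Severi--Brauer variety of a central
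division $K$-algebra of prime index $l\neq p$, then
$$\Hn(K(X)/\FF,\Lambda(2))=0.$$
Equivalently, $\Hn(K(X)/\FF,\QQ_{l'}/\ZZ_{l'}(2))=0$ for every prime
$l'\neq p$.
\end{theo}

\begin{rem}
The proof applies to any Severi--Brauer variety over $K$ whose index is
prime to $p$ and equal to its exponent. Indeed, the hypothesis on the
algebra serves only in Proposition \ref{comp}, which Remark \ref{exp}
extends to this case.
\end{rem}

We keep the three steps of \cite{PS} and \cite{P1}, and give a direct
argument for each. Write $\alpha$ for the Brauer class of $X$. In section 2
we lift an unramified class to some $\xi\in H^3(K,\Lambda(2))$. This is
deduced in \cite{P1} from Kahn's motivic computations \cite{K1}, \cite{K2};
here we use the projective bundle formula on $X\times X$. In section 3 we
show that each residue of $\xi$ is the residue of a class $(f)\cup\alpha$.
This requires no model of $X$ and no distinction of cases.

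The main difficulty is the local-global principle of section 4, which
provides a single $f$ for all residues. Its proofs in \cite{PS}, \cite{P1}
and \cite{P2} rest on Saltman's work \cite{S1}, \cite{S2}. One classifies
the nodes of the ramification divisor of $\alpha$, removes certain
configurations of nodes by blowing up, attaches compatible coefficients to
the components, and corrects $f$ by a norm from an auxiliary Kummer
extension. We do none of this. We move the unwanted part of $\dv(f)$ to a
curve with \emph{only one branch} at each point where it meets the
ramification divisor. This curve may pass through the nodes and be singular
there. The reciprocity law at such a point has a single term, which must
therefore vanish.

As in \cite{PS} and \cite{P1}, we conclude with the theorem of
Colliot-Th\'el\`ene, Sansuc and Soul\'e \cite{CTSS}, which is the case
$X=\mathrm{Spec}\,K$. The results we import are stated as (a)--(f) below,
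apart from textbook facts. No result of \cite{PS}, \cite{P1} or \cite{P2}
is used.

\section{Comparison with the cohomology of the ground field}

We need three classical facts.
\begin{itemize}
\item[(a)] Let $Y$ be a Severi--Brauer variety of class $\gamma$ over a
field $k$. It becomes a projective space over every field splitting
$\gamma$. The kernel of $\Br k\to\Br k(Y)$ is generated by $\gamma$
(Amitsur). If $\dim Y>0$, the geometric degree identifies $\Pic Y$ with
$e\ZZ$, where $e$ is the order of $\gamma$. See \cite{GS}, Chapter 5.
\item[(b)] The group $\Hn(F/k,\Lambda(2))$ is unchanged by purely
transcendental extensions of $F$ (\cite{CTOj}, 1.2).
\item[(c)] For $V$ smooth, proper and integral over a field, one has
$\Hn(V)=H^0(V,\mathcal H^3(\Lambda(2)))$, so this group is contravariant
for all morphisms. There is an exact sequence
$$H^3(V,\Lambda(2))\to\Hn(V)\xrightarrow{\ \delta\ }CH^2(V)\otimes\Lambda,$$
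compatible with flat pull-back (Bloch--Ogus \cite{BO}; see \cite{CT}, \S4,
and \cite{CTHK} for arbitrary ground fields).
\end{itemize}

\begin{prop}\label{comp}
Let $K$ be a field and let $X$ be the Severi--Brauer variety of a central
division $K$-algebra of prime index $l$. Every $\beta\in\Hn(X)$ is the image
of a class in $H^3(K,\Lambda(2))$.
\end{prop}

\begin{rem}
The $l$-primary part of this statement is \cite{P1}, 2.1 (arXiv numbering).
The case of conics is due to Suslin \cite{Su}. Combining the Bloch--Ogus and
Hochschild--Serre sequences is a familiar method (compare \cite{Pe}), as is
comparing the two pull-backs to $X\times X$. The coefficient $2$ in
\eqref{square} plays the role of Kahn's differential $2\alpha$
(\cite{K1}, 7.1).
\end{rem}

\begin{proof}[Proof of Proposition \ref{comp}]
A bar denotes extension to a separable closure of $K$. Let $h$ be the
hyperplane class of $\bar X\simeq\mathbb P^{l-1}$. By (a), we have
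$\Pic X=\ZZ\theta$ with $\bar\theta=lh$.

We first show that $\delta\beta=0$. If $l=2$, then $CH^2(X)=0$, so assume
that $l$ is odd. Pushing forward a linear subspace from a splitting field of
degree $l$ gives $c\in CH^2(X)$ with $\bar c=lh^2$. The kernel of
$CH^2(X)\to CH^2(\bar X)=\ZZ h^2$ is torsion, by transfer. So
$CH^2(X)/\ZZ c$ is torsion. As $\Lambda$ is divisible, it follows that
$\delta\beta=c\otimes\lambda$ for some $\lambda\in\Lambda$.

Let $p_1,p_2:X\times X\to X$ be the projections. The Severi--Brauer scheme
$p_1$ has the diagonal $\Delta$ as a section, so it is a projective bundle.
By (b), we have $p_2^*\beta=p_1^*\beta'$ for some $\beta'\in\Hn(X)$.
Applying $\Delta^*$ gives $\beta'=\beta$, and therefore
\begin{equation}\label{equal}
p_2^*c\otimes\lambda=p_1^*c\otimes\lambda .
\end{equation}
Let $\zeta$ be a relative hyperplane class for $p_1$. Subtracting
$p_1^*\Delta^*\zeta$, we may assume that $\Delta^*\zeta=0$. Then
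$\bar\zeta=h_2-h_1$, where $h_i=p_i^*h$. The projective bundle formula for
$p_1$ reads
$$CH^2(X\times X)=p_1^*CH^2(X)\ \oplus\ \ZZ\,(p_1^*\theta)\zeta\ \oplus\
\ZZ\,\zeta^2 .$$
The last two coordinates of $p_1^*c$ are zero. Those of $p_2^*c$ can be
computed over the separable closure, and they are $2$ and $l$ because
\begin{equation}\label{square}
lh_2^2=l(h_1+\bar\zeta)^2=lh_1^2+2\,(lh_1)\bar\zeta+l\,\bar\zeta^2 .
\end{equation}
Thus \eqref{equal} gives $2\lambda=l\lambda=0$, and $\lambda=0$.

By (c), the class $\beta$ now lifts to
$\tilde\beta\in H^3(X,\Lambda(2))$. The cohomology of $\bar X$ vanishes in
odd degrees and $H^2(\bar X,\Lambda(2))=\Lambda(1)h$. The Hochschild--Serre
spectral sequence therefore gives an exact sequence
$$H^3(K,\Lambda(2))\to H^3(X,\Lambda(2))\xrightarrow{\ \rho\ }
H^1(K,\Lambda(1)),$$
and $\rho(a\cup c_1(\theta))=la$ for $a\in H^1(K,\Lambda(1))$. This last
group is $K^*\otimes\Lambda$, which is divisible. Choose $a$ with
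$la=\rho(\tilde\beta)$. Then $\tilde\beta-a\cup c_1(\theta)$ comes from
$H^3(K,\Lambda(2))$. It is still a lift of $\beta$, since $\theta$ is
trivial at the generic point of $X$.
\end{proof}

\begin{rem}\label{exp}
Consider instead a division algebra whose index and exponent both equal $n$,
so that $\bar\theta=nh$. For $n$ odd or $n=2$ the proof is the same. For
$n\geq4$ even, both $nh^2$ and $c_2(T_{\bar X})=\binom n2h^2$ come from $X$,
so we can choose $c$ with $\bar c=\frac n2h^2$. The middle coordinate of
$p_2^*c$ is then $1$, and again $\lambda=0$. Finally, Severi--Brauer
varieties with the same class are stably birational, so by (b) the algebra
need not be a division algebra.
\end{rem}

\section{Proof of Theorem \ref{main}}

We begin with the local step, a uniform version of \cite{P1}, 3.1.

\begin{lem}\label{local}
Let $K$ be a field with a discrete valuation $v$, and let $X$ be a
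Severi--Brauer variety of class $\alpha\in H^2(K,\mu_n)$. Let
$\xi\in H^3(K,\Lambda(2))$ be such that $\xi_{K(X)}$ has zero residue at
every discrete valuation of $K(X)$ extending $v$. Then
$\partial_v\xi=\partial_v((f)\cup\alpha)$ for some $f\in K^*$.
\end{lem}

\begin{proof}
Let $\pi\in K$ be a uniformizer and $k$ the residue field. Identify the
completion of $K$ with $k((\pi))$. Over this field we have Witt's
decomposition (\cite{GMS}, Part I, \S7)
$$\alpha=\alpha_0+(\pi)\cup\chi,\qquad
\alpha_0\in H^2(k,\mu_n),\quad\chi\in H^1(k,\ZZ/n).$$
Let $k'/k$ be the cyclic extension cut out by $\chi$, and let $Y$ be a
Severi--Brauer variety over $k'$ of class $(\alpha_0)_{k'}$. The field
$E=k'(Y)((\pi))$ splits $\alpha$, so $E(X)$ is purely transcendental over
$E$. Give $E(X)$ the Gauss valuation. It has uniformizer $\pi$, and its
residue field is purely transcendental over $k'(Y)$.

The restriction of this valuation to $K(X)$ is discrete and extends $v$.
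By hypothesis, $\partial_v\xi$ thus dies in the residue field of $E(X)$,
and hence already in $\Br k'(Y)$. By (a), there is an integer $m$ such that
$k'$ splits $\partial_v\xi-m\alpha_0$. A class split by $k'$ is cyclic
(\cite{Se}, XIV, \S1), so
$$\partial_v\xi=m\alpha_0+\chi\cup(\bar u)$$
for some $u\in K^*$ with $v(u)=0$. Take $f=(-\pi)^mu$. Since
$(-\pi)\cup(\pi)=0$, we have over $k((\pi))$
$$(f)\cup\alpha=(f)\cup\alpha_0+(\pi)\cup\chi\cup(u),$$
and the residue of this class is $m\alpha_0+\chi\cup(\bar u)$.
\end{proof}

We can now deduce Theorem \ref{main} from the local-global principle,
Theorem \ref{lg} below. The class $\alpha\in H^2(K,\mu_l)$ of $X$ extends to
a dense open subset of $S$. After blowing up closed points, we may assume
that the complement of this open subset is a strict normal crossings
divisor.

Let $\beta\in\Hn(K(X)/\FF,\Lambda(2))\subset\Hn(X)$. By Proposition
\ref{comp}, we have $\beta=\xi_{K(X)}$ with $\xi\in H^3(K,\Lambda(2))$.
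By Lemma \ref{local}, $\xi$ satisfies condition (ii) of Theorem \ref{lg}.
Hence $\xi=(f)\cup\alpha$ for some $f\in K^*$. As $K(X)$ splits $\alpha$, we
get $\beta=0$.\qed

\section{The Parimala--Suresh local-global principle via unibranch curves}

Let $S$ and $K$ be as in Theorem \ref{main}, and let $C\subset S$ be a
strict normal crossings divisor. Thus at each closed point of $C$ there are
regular parameters $s,t$ of $S$ such that $C$ has equation $s$ or $st$. In
the second case the point is a \emph{node}.

For $n$ prime and $\mu_n\subset K$, the following principle is due to
Parimala and Suresh \cite{PS} when $\alpha$ is a symbol, and to Pirutka
\cite{P1}, \cite{P2} in general.

\begin{theo}\label{lg}
Let $\alpha\in H^2(S\setminus C,\mu_n)$. For $\xi\in H^3(K,\Lambda(2))$,
the two conditions below are equivalent:
\begin{itemize}
\item[(i)] $\xi=(f)\cup\alpha$ for some $f\in K^*$;
\item[(ii)] at each codimension one point $x$ of $S$, one has
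$\partial_x\xi=\partial_x((f_x)\cup\alpha)$ for some $f_x\in K^*$.
\end{itemize}
\end{theo}

A \emph{branch} at a closed point $P\in S$ is a pair $(x,w)$, where
$x\in S^{(1)}$ and $w$ is a place of the global field $\kappa(x)$ centered
at $P$. It is a branch of a divisor $Z$ if $x$ is a generic point of $Z$.
The local invariant $\inv_w:H^2(\kappa(x),\Lambda(1))\to\Lambda$ is the
residue at $w$ evaluated on Frobenius. We use the following results.
\begin{itemize}
\item[(d)] A Brauer class of a global field is zero if all its local
invariants are zero (Albert--Brauer--Hasse--Noether; see \cite{GS}, \S6.5).
\item[(e)] For $\xi\in H^3(K,\Lambda(2))$ and a closed point $P\in S$,
$$\sum_{(x,w)\text{ branch at }P}\inv_w(\partial_x\xi)=0 .$$
This expresses the fact that the residue maps on $S$ form a complex
(\cite{Ka}, 1.7), since corestriction between finite fields preserves the
value of a character on Frobenius.
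\item[(f)] A class $\xi\in H^3(K,\Lambda(2))$ is zero if $\partial_x\xi=0$
for all $x\in S^{(1)}$ (\cite{CTSS}, p.~790, Remarque 2).
\end{itemize}

The next two statements do not involve $\alpha$ or $\xi$. The first rests
on the Newton polygon criterion for irreducibility, which goes back to Dumas
and Ore and whose proof we include.

\begin{lem}\label{irr}
Let $k$ be a finite field, let $\mm$ be the maximal ideal of $A=k[[s,t]]$,
and let $\pi$ be $s$ or $st$. Let $\varphi\in\mm$ be prime to $\pi$. Put
$r=1$ if $\pi=s$, and $r=\ord\varphi(s,0)\cdot\ord\varphi(0,t)$ if $\pi=st$.
Then there is a coset $\Psi$ of $\mm^r$ in $A$ such that $\varphi+\pi\psi$
is irreducible in $A$ for all $\psi\in\Psi$.
\end{lem}

\begin{proof}
If $\pi=s$, fix the constant term of $\psi$ so that the coefficient of $s$
in $\varphi+s\psi$ is $1$. Then $\varphi+s\psi$ lies in
$\mm\setminus\mm^2$, so it is irreducible.

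Suppose that $\pi=st$. Write the lowest terms of $\varphi(s,0)$ and
$\varphi(0,t)$ as $us^{ad}$ and $u't^{bd}$, with $u,u'\in k^*$, with
$a,b,d\geq1$, and with $\gcd(a,b)=1$. Let $k_d/k$ be the extension of degree
$d$ and put $q=|k|$. There are $1+q+\dots+q^{d-1}$ elements of norm $u'/u$
in $k_d$. The proper subfields of $k_d$ containing $k$ have at most
$q+\dots+q^{d-1}$ elements altogether. So some $\omega$ of norm $u'/u$
generates $k_d$ over $k$, and the binary form
$$F(U,V)=u\,N_{k_d/k}(U+\omega V)=uU^d+\dots+u'V^d$$
is irreducible over $k$.

Give $s$ weight $b$ and $t$ weight $a$. The polynomial $F(s^a,t^b)$ is
homogeneous of weight $abd$, and we claim that it is irreducible in
$k[s,t]$. Any factor $G$ is homogeneous and is divisible by neither $s$ nor
$t$. It therefore contains a pure power of $t$ and a pure power of $s$, so
its weight is divisible by $a$ and by $b$. Each monomial $s^it^j$ of $G$,
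having weight $bi+aj$, then satisfies $a\mid i$ and $b\mid j$. Thus every
factorization of $F(s^a,t^b)$ comes from one of $F$, which proves the claim.

By adding a multiple of $st$ to $\varphi$, we can prescribe the coefficients
of all monomials divisible by $st$. Choose $\psi_0$ so that the part of
lowest weight of $\varphi+st\psi_0$ is $F(s^a,t^b)$. Since $r\geq abd$, the
same holds for $\varphi+st\psi$ whenever $\psi\in\Psi=\psi_0+\mm^r$. The
part of lowest weight is multiplicative, and it is constant only for units.
Hence all these series are irreducible.
\end{proof}

\begin{prop}\label{move}
Let $Z$ be an effective divisor on $S$ having no component in common with
$C$. There are $g\in K^*$ and effective divisors $Z'$ and $D$ such that
\begin{itemize}
\item[(i)] $\dv(g)=Z'-Z-nD$;
\item[(ii)] $g$ is regular with value $1$ at each generic point of $C$;
\item[(iii)] $Z'\cap C$ is finite, and $Z'$ has exactly one branch at each
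point of this set.
\end{itemize}
\end{prop}

\begin{proof}
If $C$ is empty, take $g=1$. Otherwise choose an effective ample divisor $H$
containing no node and no component of $C$. Such a divisor exists, because
any finite set of closed points is avoided by some hypersurface section of
large degree. The set $\Sigma=C\cap(Z\cup H)$ is finite. At each closed
point $P\in C$, let $\pi_P$, $z_P$, $\eta_P$ be local equations of $C$, $Z$,
$H$, with $\pi_P$ equal to $s$ or $st$ in
$\hat\OO_{S,P}=\kappa(P)[[s,t]]$.

For $P\in\Sigma$ and $N\geq1$, Lemma \ref{irr} applied to
$\varphi=z_P\eta_P^N$ gives a coset $\Psi_{P,N}$ of $\mm_P^{r_P}$ in
$\hat\OO_{S,P}$. \emph{The exponent $r_P$ does not depend on $N$}: it is $1$
if $P$ is not a node, and $\eta_P$ is a unit if $P$ is a node. Let
$\mathcal I\subset\OO_S$ be the ideal sheaf
$\prod_{P\in\Sigma}\mm_P^{r_P}$.

The sheaf $\mathcal L_N=\OO_S(Z+NH-C)\subset K$ is generated at $P\in C$ by
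$\pi_P/(z_P\eta_P^N)$. A global section $\tau$ can thus be written
$\tau=\psi_P\pi_P/(z_P\eta_P^N)$ with $\psi_P\in\OO_{S,P}$. Fix a multiple
$N$ of $n$ so large that $H^1(S,\mathcal I\mathcal L_N)=0$, by Serre
vanishing. Then $H^0(S,\mathcal L_N)$ surjects onto
$H^0(S,\mathcal L_N/\mathcal I\mathcal L_N)$, so we can choose $\tau$ with
$\psi_P\in\Psi_{P,N}$ for all $P\in\Sigma$.

Put $g=1+\tau$. It satisfies (ii), since $\tau$ vanishes at the generic
points of $C$. It is a section of $\OO_S(Z+NH)$, so the divisor
$Z'=\dv(g)+Z+NH$ is effective, and (i) holds with $D=(N/n)H$. At a closed
point $P\in C$, an equation of $Z'$ is
$$z_P\eta_P^N+\pi_P\psi_P .$$
This is a unit if $P\notin\Sigma$. If $P\in\Sigma$, it is irreducible in the
factorial ring $\hat\OO_{S,P}$, so $\hat\OO_{Z',P}$ is a domain. Hence
$\OO_{Z',P}$ is a domain whose normalization is local, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lg}]
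Only (ii)$\Rightarrow$(i) needs an argument. Let $g\in K^*$ and
$x\in S^{(1)}$. If $g$ has value $1$ at $x$, it is an $n$-th power in the
completion of $K$ at $x$. If $x\notin C$, the class $\alpha$ has a value
$\alpha(x)\in H^2(\kappa(x),\mu_n)$. Consequently
\begin{equation}\label{res}
\partial_x((g)\cup\alpha)=
\begin{cases}
0&\text{if } g(x)=1,\\
v_x(g)\,\alpha(x)&\text{if } x\notin C.
\end{cases}
\end{equation}

By weak approximation, choose $f\in K^*$ such that $f/f_x$ has value $1$ at
each generic point $x$ of $C$. By (ii) and \eqref{res}, the class
$\xi-(f)\cup\alpha$ has zero residue at these points, and its residue at any
other $x\in S^{(1)}$ has the form $m_x\alpha(x)$. We take $0\leq m_x<n$,
with $m_x=0$ whenever the residue is zero. Then
$Z=\sum_{x\notin C}m_x\overline{\{x\}}$ is an effective divisor. Let $g$ and
$Z'$ be given by Proposition \ref{move}, and put
$$\xi'=\xi-(f)\cup\alpha+(g)\cup\alpha .$$
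By \eqref{res}, $\partial_x\xi'=0$ for $x\in C$. For $x\notin C$, we have
$\partial_x\xi'=(m_x+v_x(g))\,\alpha(x)$, and $m_x+v_x(g)$ is congruent
modulo $n$ to the multiplicity of $Z'$ at $x$. So $\xi'$ can be ramified
only at the generic points $x$ of $Z'$, where its residue is a multiple of
$\alpha(x)$.

Let $x$ be such a point and let $w$ be a place of $\kappa(x)$. As $S$ is
projective, $w$ is centered at a closed point $P$ of $Z'$. There are two
cases.
\begin{enumerate}
\item If $P\notin C$, then $\alpha(x)$ extends to the valuation ring of $w$.
Hence $\inv_w(\partial_x\xi')=0$.
\item If $P\in C$, then $(x,w)$ is the only branch of $Z'$ at $P$. All other
terms of the sum (e) for $\xi'$ at $P$ are zero. Hence
$\inv_w(\partial_x\xi')=0$.
\end{enumerate}
By (d), we get $\partial_x\xi'=0$. All residues of $\xi'$ on $S$ now vanish,
so $\xi'=0$ by (f). That is, $\xi=(f/g)\cup\alpha$.
\end{proof}

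\end{document}
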